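\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact conductance distribution of a chaotic Josephson junction in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chaotic cavity without time-reversal symmetry is connected by $N$ modes to a normal metal and by $M$ modes to superconductors. Brouwer and Beenakker calculated the mean and the correlator of its conductance for $N,M\gg1$. We obtain the entire distribution of the scattering matrix at the Fermi level, for all $N$ and $M$. The Andreev reflection eigenvalues follow from a product of two independent real random matrices, and their joint density is a hypergeometric function of matrix argument. This yields exact formulas for the mean and variance of the conductance. We also prove that the correlator in the superconducting phase, which is analytic in the many-mode theory, has $2N+2$ continuous derivatives and no more.
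\end{abstract}

\maketitle

When the contacts to a chaotic cavity transmit only a few modes, the sample-to-sample fluctuations of the conductance $G$ are as large as its mean, and two moments no longer describe them. For normal-metal contacts the whole distribution follows from that of the transmission eigenvalues \cite{normal}. The same eigenvalues determine $G$ if one contact is superconducting, provided that the magnetic field $B$ is zero \cite{Been}. In a field this simplification is lost. The conductance then depends on the eigenvectors of the scattering problem as well, through multiple Andreev reflections of all orders.

Conductance fluctuations controlled by the phase difference $\phi$ of two superconductors were predicted by Altshuler and Spivak \cite{AS} and measured by Den Hartog et al.\ \cite{Hartog}. Brouwer and Beenakker \cite{BB} formulated a random-matrix model for them, with $N$ normal and $M$ superconducting modes, and found the correlator $C(\delta B,\delta\phi)$ to leading order in $N,M\gg1$. Later diagrammatic and semiclassical treatments of such cavities also assume many modes \cite{later}. Exact distributions are known at two extremes. One is the circular ensemble of symmetry class C \cite{AZ,classC}, which describes complete mixing of electrons and holes ($M\to\infty$). The other is the single-mode junction $N=M=1$ \cite{Gopar}, where the eigenvectors drop out. To our knowledge the general case has remained unsolved.

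Here we solve the model of Ref.~\cite{BB} at fixed $B$ and $\phi$, for arbitrary $N$ and $M$. The main result is the joint distribution of the Andreev reflection eigenvalues, Eqs.~(\ref{product}) and (\ref{main}). From it we derive the exact mean (\ref{mean}) and variance (\ref{var}), which replace the asymptotic values of $\av{G}$ and $C(0,0)$. We do not obtain the correlator at nonzero $\delta B$ or $\delta\phi$ in closed form. We do find the exact order of its singularity at $\delta\phi=0$, Eq.~(\ref{harm}), which is absent from the many-mode theory.

The cavity has ballistic contacts and is at zero temperature. Its normal-state scattering matrix
\begin{equation}
S=\begin{pmatrix} r&t'\\ t&r'\end{pmatrix}
\end{equation}
is drawn from the circular unitary ensemble (CUE) of dimension $N+M$. The block $r$ is $M\times M$ and $r'$ is $N\times N$. At $\phi=0$ the electron-to-hole and electron-to-electron amplitudes at the normal contact are
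\begin{equation}\label{s}
s_{he}=-it^*(1+rr^*)^{-1}t',\qquad s_{ee}=r'-tr^*(1+rr^*)^{-1}t',
\end{equation}
with $s_{ee}^\dagger s_{ee}+s_{he}^\dagger s_{he}=1$. The three-terminal conductance, in units of $2e^2/h$, is $G=2\sum_jR_j$, where the $R_j$ are the eigenvalues of $s_{he}^\dagger s_{he}$. We write $m=\min(N,M)$ for the number of nonzero $R_j$, and $m'=\max(N,M)$.

A phase difference between two superconductors with $M/2$ modes each is included by the substitution
\begin{equation}
S\to\diag(e^{i\phi\Theta},1)\,S,\qquad \Theta=\tfrac12\diag(1_{M/2},-1_{M/2}).
\end{equation}
The CUE is invariant under it. For statistics at a single phase we may therefore set $\phi=0$, and we may allow $M$ to be odd.

We first remove the multiple reflections. Define the complex symmetric matrices
\begin{equation}\label{Z}
Q=r+r^T,\qquad Z=tQ^{-1}t^T .
\end{equation}
(The inverse exists with probability one.) Unitarity gives $t^\dagger r'=-r^\dagger t'$ and $t^\dagger t=1-r^\dagger r$, so that $t^\dagger s_{ee}=-Q^*(1+rr^*)^{-1}t'$. Hence
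\begin{equation}\label{sZ}
s_{he}=iZ^*s_{ee},\qquad s_{ee}^\dagger(1+ZZ^\dagger)s_{ee}=1 .
\end{equation}
It follows that $z_j=R_j/(1-R_j)$ are the eigenvalues of $ZZ^\dagger$. Their moments diverge, but they become finite if one inserts a power of $D=|\det Q|^2$. Our method is to compute these weighted moments and then show that they fix the unweighted distribution. (Averages such as $\av{D^n}$ have been studied in representation theory by Nakahama \cite{Nakahama}. We will not need their values.)

The calculation uses three sets of standard facts \cite{books,Kadell,FK}. For a partition $\lambda$ let
\[
(\alpha)_\lambda=\prod_j\bigl(\alpha-\tfrac{j-1}{2}\bigr)_{\lambda_j},\qquad [\alpha]_\lambda=\prod_j(\alpha-j+1)_{\lambda_j}.
\]
Let $C_\lambda$ be the zonal polynomial. The zonal and Schur polynomials normalized to one at the unit matrix are denoted by $\hat C_\lambda$ and $\chi_\lambda$.

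(i) One has $\det(1-A)^{-\alpha}=\sum_\lambda(\alpha)_\lambda C_\lambda(A)/|\lambda|!$ and $C_\lambda(1_m)=k_\lambda(m/2)_\lambda$, with $k_\lambda$ independent of $m$. The real Jacobi ensemble $\mathcal J(\alpha,\beta)$ consists of symmetric $m\times m$ matrices $0<X<1$ with density $\propto(\det X)^{\alpha-(m+1)/2}\det(1-X)^{\beta-(m+1)/2}$. In this ensemble $\av{\hat C_\lambda(XA)}=\av{\hat C_\lambda(X)}\hat C_\lambda(A)$, and
\begin{equation}\label{beta}
\av{\hat C_\lambda(X)}=\frac{(\alpha)_\lambda}{(\alpha+\beta)_\lambda},\qquad
\Bigl\langle\hat C_\lambda\Bigl(\frac{X}{1-X}\Bigr)\Bigr\rangle=\frac{(-1)^{|\lambda|}(\alpha)_\lambda}{(\frac{m+1}{2}-\beta)_\lambda}.
\end{equation}
The second formula requires $\beta>\lambda_1+(m-1)/2$. The hypergeometric function of matrix argument has the series and Euler representations
\begin{equation}\label{F21}
{}_2F_1(a,b;c;A)=\sum_\lambda\frac{(a)_\lambda(b)_\lambda}{(c)_\lambda}\frac{C_\lambda(A)}{|\lambda|!}
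=\av{\det(1-XA)^{-a}}_{\mathcal J(b,c-b)} .
\end{equation}

(ii) In the CUE, $\av{\chi_\kappa(r^\dagger r)}=[M]_\kappa/[N+M]_\kappa$ for every $N$. For $N\ge M$ the eigenvalues $T_j$ of $t^\dagger t$ have density $\propto\prod_{i<j}(T_i-T_j)^2\prod_jT_j^{N-M}$, and
\begin{equation}\label{Schur}
\av{\chi_\kappa(T)}=\frac{[N]_\kappa}{[M+N]_\kappa},\qquad
\av{\chi_\kappa(T^{-1})}=\frac{[-N]_\kappa}{[M-N]_\kappa}.
\end{equation}
The second formula requires $N\ge M+\kappa_1$. For large $N$, inverting $T$ in the average of a symmetric polynomial thus amounts to changing the sign of $N$.

(iii) Under $W\to g^TWg$, the polynomials in a complex symmetric $M\times M$ matrix $W$ decompose into the irreducible representations $2\mu=(2\mu_1,2\mu_2,\ldots)$ of $GL(M)$, each occurring once. The component $2\mu$ has dimension $(\frac{M+1}{2})_\mu C_\mu(1_M)/|\mu|!$, and its reproducing kernel on the diagonal is $C_\mu(WW^\dagger)/|\mu|!$. Suppose that the distribution of $W$ is invariant for unitary $g$. Schur orthogonality then gives, for symmetric $K$,
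\begin{equation}\label{Hua1}
\av{e^{\tr KW+\mathrm{c.c.}}}=\sum_\mu\frac{\av{\hat C_\mu(WW^\dagger)}}{(\frac{M+1}{2})_\mu}\,\frac{C_\mu(KK^\dagger)}{|\mu|!}.
\end{equation}
It also gives, for $W'=g^TWg$ with any $g$ independent of $W$,
\begin{equation}\label{Hua2}
\av{\hat C_\mu(W'W'^\dagger)}=\av{\hat C_\mu(WW^\dagger)}\av{\chi_{2\mu}(g^\dagger g)}.
\end{equation}

We start the calculation with $N\ge M$. The polar decomposition reads $r=u\sqrt{1-T}\,v$, $t=u'\sqrt T\,v$, where $u'$ is an isometry and $U=v^*u$ is uniform in $U(M)$. By Eq.~(\ref{Z}), the $z_j$ are the eigenvalues of $(WW^\dagger)^{-1}$, and $D=(\det T)^2\det WW^\dagger$, with
\begin{equation}\label{W}
W=\sqrt\sigma\,U\sqrt{\sigma-1}+\sqrt{\sigma-1}\,U^T\sqrt\sigma,\qquad\sigma=T^{-1}.
\end{equation}
Let $f_\mu(\sigma)$ be the average of $\hat C_\mu(WW^\dagger)$ over $U$. It is even in each square root, because a change of sign can be absorbed in $U$. It is therefore a symmetric polynomial in the $\sigma_j$. For $0<\sigma<1$ the same polynomial equals $(-1)^{|\mu|}$ times the average in which $\sqrt{1-\sigma}$ replaces $\sqrt{\sigma-1}$.

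This continuation turns $\av{f_\mu(T)}$ into a Gaussian integral. Take independent standard complex Gaussian matrices $A$ ($N\times M$) and $A'$ ($M\times M$), and put
\[
A_0=(A^\dagger A)^{1/2},\qquad\Lambda=A^\dagger A+A'^\dagger A',\qquad\Sigma=\Lambda^{-1/2}A^\dagger A\,\Lambda^{-1/2}.
\]
The matrix $\Sigma$ is independent of $\Lambda$ and has the eigenvalue distribution of $T$. We can write $A_0=U_1\Sigma^{1/2}\Lambda^{1/2}$ and $A'=U_2(1-\Sigma)^{1/2}\Lambda^{1/2}$ with unitary $U_1,U_2$. The product $U=U_1^TU_2$ is uniform and independent of $(\Sigma,\Lambda)$. Consequently
\[
W'\equiv A_0^TA'+A'^TA_0=(\Lambda^{1/2})^T\,\widetilde W\,\Lambda^{1/2},\qquad
\widetilde W=(\Sigma^{1/2})^TU(1-\Sigma)^{1/2}+\text{transpose},
\]
and $\av{\hat C_\mu(\widetilde W\widetilde W^\dagger)}=(-1)^{|\mu|}\av{f_\mu(T)}$.

Integration over $A'$ and then over $A$ gives $\av{e^{\tr KW'+\mathrm{c.c.}}}=\det(1-4KK^\dagger)^{-N}$. Comparison with Eq.~(\ref{Hua1}) shows that $\av{\hat C_\mu(W'W'^\dagger)}=4^{|\mu|}(N)_\mu(\frac{M+1}{2})_\mu$. The Wishart matrix $\Lambda$ has $\av{\chi_{2\mu}(\Lambda)}=[M+N]_{2\mu}=4^{|\mu|}(\frac{M+N}{2})_\mu(\frac{M+N+1}{2})_\mu$. Equation (\ref{Hua2}) now determines $\av{f_\mu(T)}$. Changing the sign of $N$ by means of Eq.~(\ref{Schur}), we find for the matrix (\ref{W}) and sufficiently large $N$
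\begin{equation}\label{Wmom}
\av{\hat C_\mu(WW^\dagger)}=\frac{(-1)^{|\mu|}\,(\frac{M+1}{2})_\mu\,(-N)_\mu}{(\frac{M-N}{2})_\mu\,(\frac{M-N+1}{2})_\mu}.
\end{equation}

Next choose an integer $n\ge\lambda_1$ and set $\mu=(n-\lambda_M,\ldots,n-\lambda_1)$. The complementation rule $\hat C_\lambda(A^{-1})=(\det A)^{-n}\hat C_\mu(A)$ gives $D^n\hat C_\lambda(z)=(\det T)^{2n}\hat C_\mu(WW^\dagger)$. The factor $(\det T)^{2n}$ shifts $N$ to $N+2n$ in the density of $T$. We apply Eq.~(\ref{Wmom}) with this shift, divide by the case $\lambda=0$, and use $(\alpha)_\mu/(\alpha)_{(n,\ldots,n)}=(-1)^{|\lambda|}/(\frac{M+1}{2}-\alpha-n)_\lambda$. The outcome is
\begin{equation}\label{tilted}
\frac{\av{D^nC_\lambda(z)}}{\av{D^n}}=(-1)^{|\lambda|}k_\lambda\,
\frac{(\frac M2)_\lambda(\frac N2)_\lambda(\frac{N+1}{2})_\lambda}{(-n)_\lambda\,(N+n+\frac{M+1}{2})_\lambda}.
\end{equation}

The restriction on $N$ can now be dropped. For any $N$, the nonzero $z_j$ are the nonzero eigenvalues of $(1-r^\dagger r)^*(Q^*)^{-1}(1-r^\dagger r)Q^{-1}$. Each minor of $Q^{-1}$ is a polynomial divided by $\det Q$. Hence $De_k(z)$, with $e_k$ the elementary symmetric polynomial, is a polynomial in the elements of $r$ and $r^*$ that does not involve $N$. The $C_\lambda$ with $\lambda_1\le n$ span the same space as the products of at most $n$ of the $e_k$, so $D^nC_\lambda(z)$ is such a polynomial too. Averaging over $r\to urv$ reduces it to a finite combination of the $\chi_\kappa(r^\dagger r)$. By (ii), its mean is a single rational function of $N$ for all $N\ge1$. Since Eq.~(\ref{tilted}) holds for all large $N$, it holds for all $N$, including $N<M$.

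To identify the distribution, introduce two independent $m\times m$ matrices and define
\begin{equation}\label{product}
\{z_j'\}=\text{eigenvalues of }X\frac{Y}{1-Y},\qquad
X\sim\mathcal J\bigl(\tfrac{m'}{2},\tfrac{N+m+1}{2}\bigr),\quad
Y\sim\mathcal J\bigl(\tfrac{N+1}{2},\tfrac{m+1}{2}\bigr).
\end{equation}
Let $D'=\det(1-X)\det(1-Y)$. The weight $D'^n$ raises the second parameter of both ensembles by $n$. Equation (\ref{beta}) then shows that $\av{D'^nC_\lambda(z')}/\av{D'^n}$ equals the right-hand side of Eq.~(\ref{tilted}). Taking $X,Y$ independent of $S$, we have
\[
\av{(DD')^nC_\lambda(z)}=\av{(DD')^nC_\lambda(z')}\qquad\text{for all }n\ge\lambda_1 .
\]
In other words, the random vectors $DD'\,(1,e_1(z),\ldots,e_m(z))$ and $DD'\,(1,e_1(z'),\ldots,e_m(z'))$ have the same mixed moments. Both are bounded, because $De_k(z)$ is a polynomial on a compact set and $D'e_k(z')\le1$. They therefore have the same distribution. Division by the first component, which is almost surely positive, completes the proof that \emph{for all $N$ and $M$ the nonzero $R_j/(1-R_j)$ are jointly distributed as the $z'_j$ of Eq.~(\ref{product})}.

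The density follows by a change of variables. At fixed $X$, the matrix $z=X^{1/2}Y(1-Y)^{-1}X^{1/2}$ has density $\propto(\det X)^{(m+1)/2}(\det z)^{(N-m)/2}\det(X+z)^{-a}$, where $a=(N+m+2)/2$. For $R=z/(1+z)$ this becomes $(\det X)^{(m+1)/2}(\det R)^{(N-m)/2}\det[1-(1-X)(1-R)]^{-a}$. The average over $1-X$ is the Euler integral (\ref{F21}), and we arrive at
\begin{equation}\label{main}
\begin{gathered}
P(R_1,\ldots,R_m)\propto\prod_{i<j}|R_i-R_j|\,\prod_jR_j^{(N-m)/2}\;{}_2F_1\bigl(a,a-\tfrac12;c;1-R\bigr),\\
a=\tfrac12(N+m)+1,\qquad c=\tfrac12(M+m)+N+1 .
\end{gathered}
\end{equation}
Functions of matrix argument also occur in the theory of normal cavities with tunnel barriers \cite{JVK}, where they originate from the Poisson kernel.

We now extract the moments of $G$. Expand Eq.~(\ref{main}) in the series (\ref{F21}), all terms of which are positive. By Eq.~(\ref{beta}), the term $\lambda$ carries a probability proportional to $(a-\frac12)_\lambda(\frac{m+1}{2})_\lambda C_\lambda(1_m)/[(c)_\lambda|\lambda|!]$. In terms of $x_i=2\lambda_i+m-i$, and with Weyl's formula for the dimension in (iii), this probability is proportional to
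\begin{equation}\label{disc}
\prod_{i<j}(x_i-x_j)\prod_iw(x_i),\qquad w(x)=\frac{\Gamma(\frac{x+N+2}{2})}{\Gamma(\frac{x+2N+M+3}{2})}.
\end{equation}
Let $\tilde R$ be the matrix $\diag(R_j)$, padded with zeros to dimension $N+1$. The average of $\hat C_\kappa(1-\tilde R)$ within the term $\lambda$ is a Selberg integral over two Jack polynomials, evaluated by Alba, Fateev, Litvinov, and Tarnopolsky \cite{AFLT}. Their formula gives
\begin{equation}\label{AFLT}
\av{\hat C_\kappa(1-\tilde R)}=\Bigl\langle\prod_{i=1}^m\frac{(\frac{x_i+N+2}{2})_\kappa}{(\frac{x_i+N+3}{2})_\kappa}\Bigr\rangle_x ,
\end{equation}
where $\av{\cdots}_x$ refers to the distribution (\ref{disc}). We need the cases $\kappa=(1)$, $(2)$, and $(1,1)$.

For $\kappa=(k)$ the left-hand side is $\av{\xi^k}$, where $\xi=v^T(1-\tilde R)v$ and $v$ is a uniformly random real unit vector. The product on the right-hand side equals
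\[
\frac{(a)_\lambda}{(a-\frac12)_\lambda}\left\{\frac{(\frac N2+1)_k}{(a)_k}\,\frac{(a+k-\frac12)_\lambda}{(a+k)_\lambda}\right\}.
\]
Up to a constant independent of $k$ and $\lambda$, the expression in braces is
\[
\int_0^1d\xi\,\xi^{k+N/2}(1-\xi)^{m/2-1}\hat C_\lambda(\xi,1,\ldots,1).
\]
This is Eq.~(\ref{beta}) for the singular ensemble $\mathcal J(a+k-\frac12,\frac12)$, in which $1-X$ has rank one \cite{Uhlig}. Summing over $\lambda$, we see that $\xi$ has density $\propto\xi^{N/2}(1-\xi)^{m/2-1}{}_2F_1(a,\frac{m+1}{2};c;\diag(\xi,1,\ldots,1))$.

In the variable $F=X/(1-X)$, the Euler integral for this function is $\int dF\,\det(1+F)^{a-c}[1+(1-\xi)F_{11}]^{-a}$. The integral of the determinant over all elements other than $F_{11}$ converges, since $c-a\ge m$, and it is proportional to $F_{11}^{(m-1)/2}(1+F_{11})^{a-c+(m-1)/2}$. What remains is the ordinary Gauss function ${}_2F_1(a,\frac{m+1}{2};N+\frac{M+3}{2};\xi)$. After an Euler transformation in the case $m=M$, the density becomes in all cases
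\begin{align*}
P(\xi)&\propto\xi^{N/2}(1-\xi)^{N/2-1}\,{}_2F_1\bigl(N+1,\tfrac{N+1}{2};N+\tfrac{M+3}{2};\xi\bigr)\\
&\propto\xi^{N/2}(1-\xi)^{N/2-1}\int_0^1dy\,\frac{y^M(1-y^2)^N}{[1-(1-y^2)\xi]^{(N+1)/2}} .
\end{align*}
We multiply by $(1-\xi)^k$, integrate over $\xi$ first, and use the quadratic transformation \cite{AbSt}
\[
{}_2F_1\bigl(\tfrac{N+1}{2},\tfrac{N+2}{2};N+1+k;1-y^2\bigr)=\Bigl(\frac{2}{1+y}\Bigr)^{N+1}{}_2F_1\Bigl(N+1,1-k;N+1+k;\frac{1-y}{1+y}\Bigr).
\]
The result is
\begin{equation}\label{row}
\av{(1-\xi)^k}=\frac{(N/2)_k}{(N+1)_k}\,\av{2\eta\;{}_2F_1(N+1,1-k;N+1+k;1-2\eta)},
\end{equation}
where $\eta=y/(1+y)$ has the moments
\begin{equation}
\av{\eta^k}=\frac{(N+M)!}{N!\,(M-1)!}\int_0^1dy\,\frac{y^{M+k-1}(1-y)^N}{(1+y)^k}.
\end{equation}
For $k=1$ the left-hand side of Eq.~(\ref{row}) is $\av{\tr R}/(N+1)$, so that
\begin{equation}\label{mean}
\av{G}=2N\av\eta=\frac{2NM}{N+M+1}\,{}_2F_1(1,M+1;N+M+2;-1).
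\end{equation}
For $k=2$ it is $\av{(\tr R)^2+2\tr R^2}/[(N+1)(N+3)]$, so that
\begin{equation}\label{second}
\av{(\tr R)^2+2\tr R^2}=N\av\eta+N(N+1)\av{\eta^2}.
\end{equation}

The variance also requires $e_2(R)=\sum_{i<j}R_iR_j$, which corresponds to $\kappa=(1,1)$. Define the function $h$ and the polynomial $q$, of degree less than $m$, by
\[
h(x)=\frac{1}{x+N+3}\Bigl\langle\prod_i\frac{x_i-x}{x_i+N+3}\Bigr\rangle_x=\frac{1}{x+N+3}-q(x).
\]
Equation (\ref{AFLT}) with $\kappa=(1)$ and $(1,1)$ states that
\begin{equation}\label{qval}
q(-N-2)=\frac{\av{\tr R}}{N+1},\qquad q(-N-1)=\frac{\av{\tr R}}{N+1}-\frac{\av{e_2(R)}}{N(N+1)} .
\end{equation}
We claim that for every polynomial $p$ of degree at most $m-2$,
\begin{equation}\label{orth}
\sum_{x=0}^\infty\rho(x)p(x)h(x)=0,\qquad\rho(x)=\frac{(x+1)\,(x+N+1)!}{(x+2N+M+1)!}.
\end{equation}

The proof adapts the known relation between skew-orthogonal and orthogonal polynomials for classical weights \cite{skew}. All sums converge absolutely because $N+M\ge2m$. Put
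\[
\{f,g\}=\sum_{\substack{0\le x<x'\\ x\text{ even},\ x'\text{ odd}}}w(x)w(x')\,[f(x)g(x')-g(x)f(x')],\qquad L(f)=\sum_{x\text{ even}}w(x)f(x).
\]
Let $f_0=1/(x+N+3)$ and $f_j=x^{j-1}$ for $1\le j\le m$. Then $h(x_0)$ is proportional to the sum over $x_1,\ldots,x_m$ of $\det[f_j(x_i)]_{i,j=0}^m\prod_{i\ge1}w(x_i)$. The $x_i$ alternate in parity, the smallest being even. The minor summation formula \cite{IW} therefore gives $h\propto\sum_j(-1)^jf_j\,\mathrm{Pf}_j$. Here $\mathrm{Pf}_j$ is the Pfaffian of $\{f_k,f_l\}$ with index $j$ omitted, bordered by $L(f_k)$ if $m$ is odd. If $g$ is a polynomial of degree less than $m$ with $L(g)=0$, then $\{h,g\}$ is the row expansion of a Pfaffian with linearly dependent rows, and it vanishes.

We choose $g$ by
\[
w(x)g(x)=\Psi(x-1)-\Psi(x+1),\qquad\Psi(x)=(x+1)\,p(x)\,\frac{\Gamma(\frac{x+N+3}{2})}{\Gamma(\frac{x+2N+M+2}{2})}.
\]
Explicitly, $2g=x(x+2N+M+1)p(x-1)-(x+2)(x+N+2)p(x+1)$, which has degree less than $m$. Since $\Psi(-1)=\Psi(\infty)=0$, the sums telescope to $L(g)=0$ and $\{h,g\}=\sum_xw\Psi h$. The duplication formula gives $w\Psi\propto\rho p$, and Eq.~(\ref{orth}) follows.

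The orthogonal polynomials for the weight $\rho$ are the Hahn polynomials
\[
p_n(x)\propto{}_3F_2(-n,\,n+2-N-M,\,-x;\,2,\,N+2;\,1),\qquad n\le m-1 .
\]
We normalize them by $p_n(-N-2)=1$ and define
\[
\zeta_n=p_n(-N-1),\qquad\tau_n=\frac{\sum_x\rho(x)p_n(x)/(x+N+3)}{\sum_x\rho(x)p_n(x)^2}\quad(n\le m-2).
\]
By Eq.~(\ref{orth}), $q$ equals $\sum_{n\le m-2}\tau_np_n$ plus a multiple of $p_{m-1}$. The first equation (\ref{qval}) fixes that multiple, and the second yields $\av{e_2(R)}$. Together with Eq.~(\ref{second}) this gives the variance for all $N$ and $M$:
\begin{subequations}\label{var}
\begin{align}
\var G&=\tfrac43\bigl[N\av\eta+N(N+1)\av{\eta^2}+4\av{e_2(R)}\bigr]-4N^2\av\eta^2,\\
\av{e_2(R)}&=N^2(1-\zeta_{m-1})\av\eta+N(N+1)\sum_{n=0}^{m-2}\tau_n(\zeta_{m-1}-\zeta_n).
\end{align}
\end{subequations}

These formulas connect the regimes that were previously treated separately.

(1) For $M\to\infty$ at fixed $N$ one has $X\to1$ in Eq.~(\ref{product}), and Eq.~(\ref{main}) reduces to $\prod_{i<j}|R_i-R_j|$. This is the class C ensemble \cite{AZ,classC}, with $\av G=N$ and $\var G=N/(2N+1)$.

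(2) For $N=1$ the conductance distribution is
\begin{equation}
P(G)=\frac{M}{2(M+3)}\,{}_2F_1\bigl(\tfrac32,2;\tfrac{M+5}{2};1-\tfrac12G\bigr),\qquad0<G<2 .
\end{equation}
At $M=1$ this equals $\sqrt{2/G}\,(\sqrt2+\sqrt G)^{-2}$, the result of Ref.~\cite{Gopar}. At $M=2$ it has a logarithmic peak at $G=0$, and it becomes flat as $M\to\infty$.

(3) For large $N$ and $M$ the variable $y$ concentrates at $M/(N+M)$, and
\[
\av G=\frac{2NM}{N+2M}-\frac{4NM(N+M)}{(N+2M)^3}+\cdots .
\]
The first term is the mean found in Ref.~\cite{BB}. The second is a weak-localization correction of the kind known to survive a magnetic field \cite{WL}.

(4) For few modes the many-mode formulas are inaccurate. For $N=1$, $M=2$ we find $\av G=24\ln2-16=0.636$ and $\av{G^2}=128\ln2-88$, so that $\var G=0.319$. The formulas of Ref.~\cite{BB} would give $0.800$ and $0.516$ for the mean and variance. For $N=M=2$ we find $\av G=192\ln2-132=1.084$ and $\av{G^2}=\frac{5248}{3}\ln2-\frac{320}{3}\pi^2-\frac{1424}{9}$, so that $\var G=0.390$. The many-mode values are $1.333$ and $0.527$.

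The solution also covers the four-terminal configuration, in which the $N$ modes are shared by two normal contacts. Since $Z$ is symmetric, $Z^*=u^*\sqrt z\,u^\dagger$ for some unitary $u$. Equation (\ref{sZ}) then gives
\begin{equation}\label{polar}
s_{ee}=u\sqrt{1-R}\,v,\qquad s_{he}=iu^*\sqrt R\,v,
\end{equation}
with $v$ unitary and $R$ padded with zeros to dimension $N$. The CUE is invariant under separate rotations of the incoming and outgoing normal modes. Hence $u$ and $v$ may be taken uniform in $U(N)$, independent of each other and of $R$. Equations (\ref{main}) and (\ref{polar}) specify the joint distribution of all scattering amplitudes, and with it that of any multi-terminal conductance \cite{Lambert}.

Finally we consider the dependence on the phase, for even $M$. Write $G(\phi)=\sum_kG_ke^{ik\phi}$, so that $C(0,\delta\phi)=\sum_k\av{|G_k|^2}e^{ik\delta\phi}-\av G^2$. The correlator of Ref.~\cite{BB} is analytic in $\delta\phi$, which means that the harmonics decay exponentially. At finite $N$, narrow resonances make the decay algebraic. (Algebraic tails and nonanalytic correlators have been discussed for normal cavities in Refs.~\cite{tails}.) Let $\Delta_\epsilon$ be the forward difference in $\phi$ with step $\epsilon$, and let $\ell=N+2$. We will show that
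\begin{equation}\label{harm}
\av{(\Delta_\epsilon^\ell G)^2}=\sum_k\av{|G_k|^2}\,[2\sin(k\epsilon/2)]^{2\ell}\asymp\epsilon^{2N+3}\qquad(\epsilon\to0),
\end{equation}
where $\asymp$ denotes upper and lower bounds with positive constants that depend on $N$ and $M$.

For the upper bound, let $\gamma$ be the smallest singular value of
\[
\mathcal K=\begin{pmatrix}1&r\\-r^*&1\end{pmatrix},
\]
in terms of which $s_{he}=-it^*(\mathcal K^{-1})_{11}t'$. For any vector $\psi=(\psi_1,\psi_2)$, unitarity gives
\begin{equation}\label{flux}
\|t^*\psi_1\|^2+\|t\psi_2\|^2=2\,\mathrm{Re}\,\psi^\dagger\mathcal K\psi-\|\mathcal K\psi\|^2 .
\end{equation}
This identity and its analogue for $\mathcal K^\dagger$ show that $\mathcal K^{-1}$ has norm at most $\sqrt{2/\gamma}$ when it is multiplied by $t^*$ on the left or by $t'$ on the right. Each derivative with respect to $\phi$ adds at most one factor $\mathcal K^{-1}$, so $\partial_\phi^\ell G=O(\gamma^{-\ell})$. Since $G$ is bounded and $\gamma$ is a Lipschitz function of $\phi$,
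\begin{equation}\label{diff}
|\Delta_\epsilon^\ell G|\le\text{const}\times\min\{1,(\epsilon/\gamma)^\ell\}.
\end{equation}

Suppose that $\gamma\le\epsilon$, and take a unit vector with $\|\mathcal K\psi\|\le\epsilon$. By Eq.~(\ref{flux}), the $M\times2$ matrix $V=\sqrt2\,(\psi_2,\psi_1^*)$ satisfies
\begin{equation}\label{frame}
rV=V^*J+O(\epsilon),\qquad tV=O(\sqrt\epsilon),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Unitarity of $S$ implies $V^\dagger V=J^T(V^\dagger V)^*J+O(\epsilon)$, and hence $V^\dagger V=1+O(\epsilon)$. We may thus take $V$ to be an isometry. For a fixed isometry, Eq.~(\ref{frame}) confines $4M-4$ real coordinates of $S$ to order $\epsilon$ and $4N$ coordinates to order $\sqrt\epsilon$. Its probability is $O(\epsilon^{4M-4+2N})$. The condition is invariant under $V\to Vg$ with $g\in SU(2)$, and the isometries modulo $SU(2)$ form a compact manifold of dimension $4M-7$. A sum over an $\epsilon$-net on this manifold gives $\mathrm{Prob}(\gamma\le\epsilon)=O(\epsilon^{2N+3})$. Because $2\ell>2N+3$, the upper bound follows from Eq.~(\ref{diff}).

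For the lower bound, let $V$ be close to the isometry $V_0$ that selects one mode in each superconductor. Complete $V$ smoothly to a matrix $u\in U(M)$ with $V$ as its first two columns. Group the modes into blocks of size $2$, $M-2$, and $N$, and put
\[
S=\diag(u^*,1)\,e^E\diag(J,S')\diag(u^\dagger,1),\qquad
E=\begin{pmatrix}\epsilon E_1&-\epsilon E_2^\dagger&-\sqrt\epsilon E_3^\dagger\\ \epsilon E_2&0&0\\ \sqrt\epsilon E_3&0&0\end{pmatrix},
\]
with $E_1=-E_1^\dagger$ and $S'\in U(N+M-2)$. At fixed $V$ these are local coordinates on the unitary group. Set $\phi=\epsilon\theta$ and $d=\diag(\epsilon^{-1/2}1_2,1_{M-2})$. The matrices $du^TQud$ and $tud$ extend continuously to $\epsilon=0$, and they give the same $Z$ as $Q$ and $t$.

As a reference point take $V=V_0$, $S'=1$, $E_1=E_2=0$, and all elements of $E_3$ equal to one. There the two matrices tend to $\diag(Q_0+i\theta\sigma_x,2)$ and $(E_3J,0)$, where $Q_0$ is independent of $\theta$ and $\sigma_x$ is a Pauli matrix. For large $\theta$ the limit of $Z$ is therefore $iE_3\sigma_xE_3^T/\theta+O(\theta^{-2})$. The limiting conductance is positive and tends to zero as $\theta\to\infty$, so it cannot be a polynomial on the large integers. Its $\ell$-th difference is thus nonzero at some large $\theta_0$. By continuity, $|\Delta_\epsilon^\ell G(\epsilon\theta_0)|$ is bounded away from zero for all small $\epsilon$, throughout a fixed neighborhood of the reference point.

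For each $V$ this neighborhood has probability $\asymp\epsilon^{4M-4+2N}$. Within it, $\mathcal K$ has just two small singular values, and the others are bounded away from zero. The corresponding singular subspace fixes $V$ modulo $SU(2)$ to within $O(\epsilon)$. Matrices $V$ that are separated by a large multiple of $\epsilon$ therefore give disjoint events, and one can choose $\asymp\epsilon^{-(4M-7)}$ of them. The total probability is $\asymp\epsilon^{2N+3}$. Since $G(\phi)$ is stationary, this completes the proof of Eq.~(\ref{harm}).

It follows that \emph{$\sum_k|k|^s\av{|G_k|^2}$ converges if and only if $s<2N+3$} (for $s>0$). Convergence is obtained by applying the upper bound to dyadic ranges of $k$. If the sum converged at $s=2N+3$, the left-hand side of Eq.~(\ref{harm}) would be $o(\epsilon^{2N+3})$ by dominated convergence, in contradiction with the lower bound. The same contradiction arises if $C(0,\delta\phi)$ has $2N+3$ continuous derivatives, so it has exactly $2N+2$. The exponent does not depend on $M$. The order of magnitude of the high harmonics is thus a power law even for $M\ll N$, where the low-order theory predicts nearly sinusoidal oscillations.

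In conclusion, the chaotic Josephson junction with broken time-reversal symmetry is exactly solvable at fixed field and phase, for any number of modes. Its Andreev reflection eigenvalues have the distribution (\ref{main}), which interpolates between the single-mode junction and the class C ensemble and determines the conductance distribution in both measurement configurations. For one or two modes per contact, the regime accessible with quantum point contacts, the exact variance in the examples above lies a quarter or more below the many-mode value. The full dependence of the correlator on $\delta B$ and $\delta\phi$ at finite $N$ and $M$, including the prefactor in Eq.~(\ref{harm}), remains open.

\end{document}
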